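\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\reach}{\operatorname{reach}}

\begin{document}

\begin{center}
{\large\bf On the boundary length of the $r$-convex hull:\\ an elementary proof of consistency}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cuevas, Fraiman and Pateiro-L\'opez (2012) stated that a planar $r$-convex support with the interior local connectivity property has positive reach, and that the $r$-convex hull of a uniform sample consistently estimates the support, its boundary and its boundary length. We give a short, self-contained proof of this theorem.
First, the length of the hull is bounded from above by removing balls one at a time.
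Second, it is bounded from below by a classical computation for finite unions of discs.
Third, positive reach is obtained directly, with no reference to the sample.
The proof uses neither curvature measures nor any description of the boundary of the hull.
\end{abstract}

\section{Introduction}

A closed set is called \textsl{$r$-convex} when its complement is a union of open balls of radius $r$. This generalization of convexity goes back to Perkal \cite{perkal}. If the support $S$ of a distribution has this property, it can be estimated by the \textsl{$r$-convex hull} $S_n$ of a sample, which is what remains after deleting every open ball of radius $r$ free of sample points; see Walther \cite{walther} and Rodr\'{\i}guez-Casal \cite{rodriguez}.

Our subject is the main result of Cuevas et al. \cite[Theorem 6]{cuevas}. It asserts that, in the plane and under a local connectivity condition, $S_n$ and $\partial S_n$ converge to $S$ and $\partial S$, the set $S$ has positive reach, and the boundary length of $S_n$ converges to that of $S$. Corners and cusps are allowed. Arias-Castro and Rodr\'{\i}guez-Casal \cite{arias17} later obtained convergence rates for smooth supports, with a ball rolling on both sides of the boundary. For the general statement we know of no argument other than the original one.

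That argument deletes the isolated points of $S_n$ and examines the arcs and vertices of the remaining set $\tilde S_n$, through limits of circular triangles, in order to bound $\reach(\tilde S_n)$ from below uniformly in $n$. It then appeals to the theory of Federer \cite{federer}: the closure theorem for sets of positive reach, the Steiner formula and the continuity of curvature measures. We need none of these steps. In fact, the uniform bound on the reach can fail when $S$ has a cusp.

\medskip

We use the following notation. The closed and open balls are $B(x,r)$ and $\mathring B(x,r)$, the Lebesgue measure is $\mu$ and the Hausdorff distance is $d_H$. For a non-empty compact set $A$, we write $\delta_A(x)$ for the distance from $x$ to $A$ and $B(A,\epsilon)=\{x:\delta_A(x)\le\epsilon\}$. The \textsl{reach} of $A$ is the supremum of those $\rho$ for which every $x$ with $\delta_A(x)<\rho$ has a single nearest point in $A$. As in \cite{cuevas}, boundary length means \textsl{outer Minkowski content},
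\[
L(A)=\lim_{\epsilon\downarrow0}\frac{W_A(\epsilon)}{\epsilon},\qquad\text{where } W_A(\epsilon)=\mu(B(A,\epsilon)\setminus A).
\]

\medskip

The paper is organized as follows. Sections \ref{sec:upper} and \ref{sec:lower} each contain one inequality for the volume of parallel sets. The first will give $\limsup L(S_n)\le L(S)$ and the second $\liminf L(S_n)\ge L(S)$. Section \ref{sec:reach} deals with positive reach. The theorem is stated and proved in Section \ref{sec:main}. The appendix, which is not needed for the proof, gives the cusp example.

\section{Parallel sets of $r$-convex sets}\label{sec:upper}

Our first lemma implies that carving balls of radius $r$ out of a set cannot create much boundary unless it removes much volume. The proof combines two known devices. Comparing parallel volumes by homotheties is an idea of Kneser \cite{kneser}. Treating the balls one at a time is how Arias-Castro et al. \cite{arias12} bound the perimeter of a union of balls in terms of its volume.

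\begin{lemma}\label{upper}
Let $A\subset\mathbb R^d$ be a non-empty compact $r$-convex set. Then,

(a) For every compact set $E\supset A$ and $0\le\epsilon<r$,
\begin{equation}\label{carve}
\mu\big(B(E,\epsilon)\setminus B(A,\epsilon)\big)\ge(1-\epsilon/r)^d\,\mu(E\setminus A).
\end{equation}

(b) $L(A)$ exists and is finite.
\end{lemma}

\begin{proof}
(a) Write $A^c$ as a countable union of balls $\mathring B(c_j,r)$, $j\geq1$. Put $E_0=E$ and $E_j=E_{j-1}\setminus\mathring B(c_j,r)$. The sets $D_j=E_{j-1}\setminus E_j$ form a partition of $E\setminus A$. The homothety
\[
h_j(x)=x+\frac{\epsilon}{r}(c_j-x)
\]
moves each point of $D_j$ by at most $\epsilon$ and sends it into $\mathring B(c_j,r-\epsilon)$. Hence
\[
h_j(D_j)\subset B(E_{j-1},\epsilon)\setminus B(E_j,\epsilon).
\]
The sets on the right are disjoint subsets of $B(E,\epsilon)\setminus B(A,\epsilon)$, and $\mu(h_j(D_j))=(1-\epsilon/r)^d\mu(D_j)$. Summing over $j$ gives (\ref{carve}).

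(b) We argue as in Fekete's lemma. For $E=B(A,t)$, inequality (\ref{carve}) reads
\[
W_A(\epsilon+t)-W_A(\epsilon)\ge(1-\epsilon/r)^dW_A(t).
\]
Given $0<t<s<r$, let $m=\lfloor s/t\rfloor$ and sum over $\epsilon=0,t,\ldots,(m-1)t$. We get $W_A(s)\ge m(1-s/r)^dW_A(t)$, so that
\[
\limsup_{t\downarrow0}\frac{W_A(t)}{t}\le(1-s/r)^{-d}\,\frac{W_A(s)}{s}<\infty.
\]
Now take the lower limit as $s\downarrow0$.
\end{proof}

\section{Unions of discs and a lower bound for the boundary length}\label{sec:lower}

In the plane, one half of the Steiner formula holds without any convexity. This is a classical observation of Fiala \cite{fiala} and Sz.-Nagy \cite{nagy}. Henrot and Zucco \cite{henrot} derive from the case $Q=A$, $k=1$ of the next lemma the lower semicontinuity of $L$ on connected compact sets. Since $S_n$ may have many components, we need a version that counts only the components of a subset. We reduce it to finite sets, in the manner of Fradelizi and Marsiglietti \cite{fradelizi}, and include the proof of Fiala's inequality (\ref{fiala}).

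\begin{lemma}\label{lower}
Let $Q\subset A\subset\mathbb R^2$ be non-empty compact sets. Assume that $L(A)$ exists and that $Q$ has at most $k$ connected components. Then, for all $t>0$,
\[
\mu(B(Q,t))\le\mu(A)+tL(A)+k\pi t^2.
\]
\end{lemma}

\begin{proof}
For a finite set $F$, let $\theta_F(s)$ be the total angle of the arcs that form $\partial B(F,s)$, and let $\ell_F(s)=s\theta_F(s)$ be their length. Polar coordinates in each Voronoi cell of $F$ show that $\ell_F$ is continuous and that $\mu(B(F,s))=\int_0^s\ell_F$.

Leave aside the finitely many radii $s$ at which two of the circles are tangent or three have a common point. Then $\partial B(F,s)$ consists of disjoint simple closed curves, whose corners move smoothly with $s$. To a corner formed by the circles with centres $p$ and $q$, attach the angle $\beta=\arcsin(\Vert p-q\Vert/(2s))$. Each of these two discs covers an arc of half-angle $\pi/2-\beta$ of the other circle, so the corner contributes $2\beta'(s)=-(2/s)\tan\beta$ to $\theta_F'(s)$. Summing over the corners,
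\[
\ell_F'(s)=\theta_F(s)-\sum2\tan\beta\le\theta_F(s)-\sum2\beta .
\]
If the boundary is traversed with $B(F,s)$ on the left, the tangent turns by $-2\beta$ at a corner. Thus the last expression is the total turning of the tangent. This equals $2\pi$ along the outer curve of each component and $-2\pi$ along every other curve. Therefore,
\begin{equation}\label{fiala}
\ell_F'(s)\le2\pi\cdot\#\{\text{components of }B(F,s)\}.
\end{equation}

Now let $0<\epsilon<1$ and take a finite set $F$ with $F\subset A\subset B(F,\epsilon^2)$. Since $\int_{\epsilon^2}^{\epsilon}\ell_F\le W_A(\epsilon)$, some $s\in[\epsilon^2,\epsilon]$ satisfies $\ell_F(s)\le W_A(\epsilon)/(\epsilon-\epsilon^2)$. At most $k$ components of $B(F,s)$ meet $Q$. Their union is a set $B(G,s)\supset Q$, with $G\subset F$ and $\ell_G(s)\le\ell_F(s)$. Increasing the radius creates no new components, so (\ref{fiala}) gives $\ell_G(s+u)\le\ell_F(s)+2\pi ku$ for $u\ge0$. Integrating,
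\[
\mu(B(Q,t))\le\mu(B(G,s+t))\le\mu(B(A,\epsilon))+t\,\frac{W_A(\epsilon)}{\epsilon-\epsilon^2}+k\pi t^2 .
\]
The result follows by letting $\epsilon\downarrow0$.
\end{proof}

\section{Local connectivity and positive reach}\label{sec:reach}

The link between connectedness and reach in the plane is known. The next lemma is essentially a local form of Theorem 4.8 in Colesanti and Manselli \cite{colesanti}; see also Longinetti et al. \cite[Section 4]{longinetti}, who work with the hulls of three points. We prove it from the definitions: if a point has two projections on $S$, two overlapping discs cut $S$ between them.

\begin{lemma}\label{reach}
Let $S\subset\mathbb R^2$ be a non-empty compact $r$-convex set and let $0<\alpha\le r/2$. If $S\cap\mathring B(x,\alpha)$ is connected for every $x\in S$, then $\reach(S)\ge\alpha/2$.
\end{lemma}

\begin{proof}
Suppose that a point $z$ with $\delta_S(z)<\alpha/2$ has two nearest points $x,y\in S$. Choose coordinates so that $x=(-a,0)$, $y=(a,0)$ and $z=(0,s)$, with $0<a<\alpha/2$ and $|s|<\alpha/2$. Put $b=\sqrt{r^2-a^2}$ and $h=r-b$. Then $b>\max(\alpha,h)$ and $h^2+2bh=a^2$.

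The segment $I=\{0\}\times[-h,h]$ misses $S$, because every $p=(0,t)\in I$ satisfies
\[
\Vert p-z\Vert^2-\delta_S(z)^2=t^2-2ts-a^2<h^2+2bh-a^2=0 .
\]
So each such $p$ lies in an open disc of radius $r$ disjoint from $S$. The centre $(u,v)$ of this disc satisfies $u^2+(v-t)^2<r^2\le(|u|-a)^2+v^2$, whence
\begin{equation}\label{centre}
2a|u|<a^2+2vt .
\end{equation}
If $|v|<b$, then (\ref{centre}) gives $|u|<a$, and so $(|u|-a)^2+v^2<r^2$, which is false. Thus each disc is either \textsl{upper} ($v\ge b$) or \textsl{lower} ($v\le-b$).

As $b+h=r$, no upper disc contains $(0,-h)$ and no lower disc contains $(0,h)$. Since $I$ is connected, some $p=(0,t)\in I$ lies in both an upper and a lower disc. Call their centres $c_+$ and $c_-$. By symmetry we may assume $t\ge0$.

The broken line $[c_-,p]\cup[p,c_+]$ misses $S$. It is the graph $u=g(v)$ of a continuous function on an interval containing $[-b,b]$. It meets the horizontal axis at a point of $[c_-,p]$, so (\ref{centre}), applied to $c_-$, gives $|g(0)|<a/2$. The function $u-g(v)$ is therefore negative at $x$, positive at $y$, and defined and non-zero throughout $S\cap\mathring B(x,\alpha)$. This is impossible, since that set is connected and contains $x$ and $y$.
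\end{proof}

\section{Consistency of the $r$-convex hull and of its boundary length}\label{sec:main}

We recall two notions from Cuevas et al. \cite{cuevas}.

\begin{definition}
A set $S$ has the interior local connectivity (ILC) property if, for some $\alpha_0>0$, the set $\inte(B(x,\alpha)\cap S)$ is non-empty and connected whenever $x\in S$ and $0<\alpha\le\alpha_0$. An estimator $S_n$ of $S$ is fully consistent if $d_H(S_n,S)\to0$ and $d_H(\partial S_n,\partial S)\to0$, a.s.
\end{definition}

\begin{theorem}\label{main}
(Cuevas, Fraiman and Pateiro-L\'opez (2012, Th. 6))
Assume that $S\subset\mathbb R^2$ is compact and $r$-convex, has the ILC property and satisfies $\mu(S)>0$. Let $S_n$ be the $r$-convex hull of the first $n$ terms of a sequence $X_1,X_2,\ldots$ of independent points, uniformly distributed on $S$. Then,

(a) The estimator $S_n$ is fully consistent.

(b) $\reach(S)>0$ and $L(S_n)\to L(S)$, a.s.
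\end{theorem}

\begin{proof}
With probability one, every member of a countable base of the topology of $S$ contains some $X_i$. By compactness, we then have
\[
\epsilon_n:=d_H(\{X_1,\ldots,X_n\},S)\to0 .
\]
Fix such an outcome, and take $n$ so large that $\epsilon_n<r$. The set $S_n$ is compact and $r$-convex, and $\{X_1,\ldots,X_n\}\subset S_n\subset S$.

\medskip

(a) Clearly $d_H(S_n,S)\le\epsilon_n$. A point $x\in S\setminus S_n$ lies in a disc $\mathring B(c,r)$ free of sample points. The point $x+(\epsilon_n/r)(c-x)$ is within $\epsilon_n$ of $x$, and it is outside $S$ because its distance to the sample exceeds $\epsilon_n$. Hence
\begin{equation}\label{inside}
\{x\in S:\ \delta_{\partial S}(x)>\epsilon_n\}\subset S_n .
\end{equation}
The set on the left is open, so $\partial S_n\subset B(\partial S,\epsilon_n)$. Conversely, a point of $\partial S$ is not interior to $S_n$, so the segment joining it to a nearest sample point meets $\partial S_n$. Thus $d_H(\partial S_n,\partial S)\le\epsilon_n$.

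\medskip

(b) \textit{Positive reach.} Let $\alpha=\min(\alpha_0,r/2)$. By ILC, $\inte(S)$ is dense in $S$, and the open set $U_x=\inte(S)\cap\mathring B(x,\alpha)$ is connected for every $x\in S$. As $U_x$ is dense in $S\cap\mathring B(x,\alpha)$, the latter set is connected too. Lemma \ref{reach} gives $\reach(S)\ge\alpha/2$.

\medskip

\textit{Upper bound.} By Lemma \ref{upper}, $L(S)$ and $L(S_n)$ exist and are finite, and for $0\le\epsilon<r$,
\[
W_{S_n}(\epsilon)-W_S(\epsilon)=\mu(S\setminus S_n)-\mu\big(B(S,\epsilon)\setminus B(S_n,\epsilon)\big)\le\frac{2\epsilon}{r}\,\mu(S\setminus S_n).
\]
Therefore
\[
L(S_n)\le L(S)+\frac2r\,\mu(S\setminus S_n).
\]
Since $S\subset B(S_n,\epsilon_n)$, inequality (\ref{carve}) also gives $(1-\epsilon_n/r)^2\mu(S\setminus S_n)\le W_S(\epsilon_n)\to0$. Hence $\limsup L(S_n)\le L(S)$.

\medskip

\textit{Lower bound.} As $S$ is compact, $\inte(S)$ is the union of finitely many sets $U_{x_1},\ldots,U_{x_k}$. Given $0<t<1$, take a finite set $N\subset\inte(S)$ with $S\subset B(N,t^2)$. For each $i$, join the points of $N\cap U_{x_i}$ by a polygonal path in $U_{x_i}$. The union $Q$ of these paths is a compact subset of $\inte(S)$ with at most $k$ components. By (\ref{inside}), $Q\subset S_n$ for all large $n$, and then Lemma \ref{lower} yields
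\[
\mu(B(S,t-t^2))\le\mu(B(Q,t))\le\mu(S)+tL(S_n)+k\pi t^2 .
\]
Thus $\liminf L(S_n)\ge W_S(t-t^2)/t-k\pi t$. The right-hand side tends to $L(S)$ as $t\downarrow0$.
\end{proof}

\begin{remark}
Randomness was used only to get $\epsilon_n\to0$, so the theorem holds for every sampling distribution with support $S$. Part (a) and the upper bound do not use ILC. The lower bound needs only that $\inte(S)$ be dense in $S$ and have finitely many components.
\end{remark}

\section*{Appendix: the reach of the hull near a cusp}

Let $\tilde S_n$ be the set of non-isolated points of $S_n$. Lemma 1 of \cite{cuevas} asserts that, under the assumptions of Theorem \ref{main}, $\reach(\tilde S_n)$ is a.s. bounded away from zero. We show that this fails for
\[
S=\{(u,v):\ 0\le u\le1,\ 0\le v\le u^2\},\qquad r=1/8 .
\]

This set is the unit square minus the convex region $\{v>u^2\}$, whose boundary has curvature at most $2$. Hence it is $r$-convex. To check ILC, let $x=(u_0,v_0)\in S$ and $\alpha\le1/2$. The vertical sections of the non-empty open set $\inte(S)\cap\mathring B(x,\alpha)$ are intervals. Its projection on the horizontal axis is also an interval, since it consists of the $u\in(0,1)\cap(u_0-\alpha,u_0+\alpha)$ at which the concave function $u^2+\sqrt{\alpha^2-(u-u_0)^2}$ exceeds $v_0$. So that set is connected.

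Put $\lambda=n^{-1/3}$. Let $G_n$ be the event that $S\cap\{\lambda\le u\le7\lambda\}$ contains no sample point, while each of the four boxes
\[
\lambda J\times\lambda^2J',\qquad J\in\{(0.8,0.85),(0.95,1)\},\quad J'\in\{(0,0.1),(0.5,0.6)\},
\]
contains at least one. For large $n$ these five regions are disjoint subsets of $S$, with areas proportional to $1/n$. By the Poisson approximation, $\mathbb P(G_n)$ has a positive limit, so with positive probability $G_n$ occurs infinitely often. Suppose that $G_n$ occurs and $n$ is large.

Let $q=(0.9\lambda,0.3\lambda^2)$. Each open quadrant with vertex $q$ contains a sample point $q+w$ with $\Vert w\Vert<r$ and $\Vert w\Vert^2<2r\min(|w_1|,|w_2|)$. For any unit vector $e$, one of these points is thus at distance less than $r$ from both $q$ and $q+re$, and hence from the whole segment between them. So every open disc of radius $r$ containing $q$ contains a sample point. The same is true of points close to $q$, and therefore $q\in\tilde S_n$.

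On the other hand, the open disc with centre $(3\lambda,r-\lambda^2)$ and radius $r$ lies in $\{v>4(u-3\lambda)^2-\lambda^2\}$. It meets $S$ only where $\lambda<u<7\lambda$, so it is free of sample points. It also covers $S\cap\{u=3\lambda\}$. The line $u=3\lambda$ therefore splits $\tilde S_n$ into two disjoint compact parts. The left one contains $q$, and by (\ref{inside}) the distance from the right one to the origin tends to zero. The midpoint of a shortest segment between the two parts has two nearest points in $\tilde S_n$. Consequently, $\liminf\reach(\tilde S_n)=0$ with positive probability.

\end{document}
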